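\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simple Cartan-finite modules of quantum groups]{Tensor modules and the classification of simple Cartan-finite modules of quantum groups}
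\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the simple modules of a quantum group $U_q(\g)$ that are finitely generated over the Cartan part. Here $\g$ is any finite-dimensional simple Lie algebra, $q$ is not a root of unity, and the rank of the module is arbitrary. Infinite-dimensional modules of this kind exist exactly in types $A$, $B$, and $C$. The simple ones are the socles of tensor modules $T(\N,V_\nu)$, where $\nu$ runs over an explicit set of weights and $\N$ runs over the simple $q$-difference modules whose local exponents satisfy an explicit bound. We also obtain a freeness criterion, all possible ranks, and a list of the modules of minimal rank.

\medskip\noindent 2020 MSC: 17B37, 17B10, 39A13

\noindent Keywords and phrases: quantum group, tensor module, Cartan-free module, $q$-difference module
\end{abstract}

\section*{Introduction}

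A Cartan subalgebra $\h$ of a simple Lie algebra $\g$ can act on a module in two extreme ways: diagonally or freely. On the first side, the simple weight modules with finite multiplicities are known by the work of Mathieu, \cite{M}. The corresponding problem on the second side is to classify the simple modules that are free of finite rank, or more generally finitely generated, over $U(\h)$. Nilsson settled rank one and showed that free modules of finite rank occur only in types $A$ and $C$, \cite{N1}, \cite{N2}. Grantcharov and Nguyen constructed examples of higher rank by exponentiation and Fourier transform of tensor modules, and recorded the general problem as open, \cite{GN}. Mendon\c ca classified the simple modules with irreducible weighting in type $C$, and partially in type $A$, \cite{Me}. More is known for $\mathfrak{sl}(2)$, see \cite{Bl}, \cite{GKM}, \cite{GNZ}. For quantum groups, the results known to us concern rank one, \cite{CGLW}, \cite{L}.

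This paper solves the problem for the quantum group $U=U_q(\g)$, for every $\g$, every $q$ that is not a root of unity, and every rank. We call a $U$-module \emph{Cartan-finite} if it is finitely generated over the Cartan part $R$ of $U$. Infinite-dimensional Cartan-finite modules exist exactly in types $A$, $B$, and $C$ (Theorem \ref{thm-exist}). Our main result, Theorem \ref{thm-main}, puts the simple ones in bijection with pairs $(\nu,\N)$. The weight $\nu$ belongs to an explicit list. The second parameter $\N$ is an irreducible system of $q$-difference equations with rational coefficients on the torus $\operatorname{Max}R$, subject only to a local condition. For $\g\ne\mathfrak{sl}(2)$, the condition says that the exponents of $\N$ are $0$ or $1$ along certain coordinate divisors determined by $\nu$, and vanish elsewhere.

As in Block's theorem for $\mathfrak{sl}(2)$, the irreducible systems serve as parameters. We enumerate them only in dimension one, where they give quantum versions of the modules $T(g,V,S)$ of \cite{GN}. The case $q=1$ is not treated here.

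The proof starts from an embedding $U\subset\D\otimes\B$, where $\D$ is a quantum torus. This is a counterpart of the homomorphism $\omega$ of \cite{GN} and of the decomposition of G.~Liu and Y.~Li, \cite{LL}. It uses Sevostyanov's device of correcting root vectors by Cartan factors, \cite{Se}. We find the finite-dimensional simple $\B$-modules by combining Mathieu's twisted localization with Joseph's idea of relating the growth of a character to a Weyl group representation, \cite{Jo}. This step includes a description of the bounded highest weight modules. For transcendental $q$, these were studied in types $A$ and $C$ by Pedersen, \cite{P}, who also developed quantum twisted localization. Futorny and X.~Liu showed that quantum cuspidal modules occur exactly in types $A$, $B$, $C$, \cite{FL}. Finally, we decide finite generation for the $q$-oscillator representations and transfer the answer by translation functors. For $\mathfrak{sl}(2)$ and rank one, the classical prototype of our local condition is Corollary 13 in \cite{GKM}.

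The paper is organized as follows. Section 2 deals with difference modules and twisted localization. In Section 3 we introduce the tensor modules and the oscillator presentations. Section 4 determines the finite-dimensional simple $\B$-modules. The classification is proved in Section 5, and Section 6 contains applications.

\section{Notation and Conventions}

We work over $\C$. Let $\g$ be a simple Lie algebra of rank $n$, with positive roots $\Delta^+$, simple roots $\alpha_i$, fundamental weights $\omega_i$, and Weyl group $W$. The symbols $Q$, $P$, $P^+$, $\rho$ have their usual meaning. We fix a $W$-invariant form on $\h^*$ that is positive and rational on $P$, and denote by $Q^\vee,P^\vee\subset\h^*$ the lattices dual to $P$ and $Q$.

Write $q=e^\hbar$, $q^z=e^{\hbar z}$, and $q_\alpha=q^{(\alpha,\alpha)/2}$. We set
$$\kappa=\pi\sqrt{-1}/\hbar,\qquad Y=\kappa Q^\vee .$$
Since $q$ is not a root of unity, $\kappa\notin\mathbb Q$.

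In types $A_n$ ($n\ge1$), $B_n$, and $C_n$ ($n\ge2$) we use the Bourbaki numbering and orthonormal coordinates $\eps_1,\dots,\eps_\ell$; this only rescales $\hbar$. Thus $\ell=n+1$ in type $A$, and $\ell=n$ otherwise. We put $\nu_j=(\nu,\eps_j)$ and $\one=(1,\dots,1)$. In type $A$, the space $\h^*$ is given by $\sum\nu_j=0$, and as an element of $P$ the vector $\eps_j$ means its projection to $\h^*$. For $B_2=C_2$ both numberings will be used.

The algebra $U$ is the simply connected quantum group, with generators $e_i$, $f_i$, and $K_\mu$ ($\mu\in P$). The relations, the coproduct, and the Lusztig automorphisms $\mathsf T_w$ are as in \cite{Ja}. We write $U_\gamma$ for the component of weight $\gamma\in Q$, and $U^+$ for the subalgebra generated by the $e_i$.

Let $R$ be the span of the $K_\mu$, and let $\K$ be its field of fractions. The maximal ideal of a point $t\in\operatorname{Max}R$ is $\mathfrak m_t$. An element $\lambda\in\h^*$ defines a point $q^\lambda:K_\mu\mapsto q^{(\lambda,\mu)}$ and an automorphism $\sigma_\lambda:K_\mu\mapsto q^{-(\lambda,\mu)}K_\mu$. We have $ur=\sigma_\gamma(r)u$ for $u\in U_\gamma$ and $r\in R$. The \emph{rank} of a module $M$ is $\dim_\K\K\otimes_RM$.

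A weight module is \emph{bounded} if its weights lie in one coset of $q^Q$ and have bounded multiplicities. By $L(\nu)$ we denote the simple module of highest weight $q^{\nu-\rho}$, and by $\chi_\nu$ its central character. A root $\alpha$ is \emph{$\nu$-integral} if $q_\alpha^{2(\nu,\alpha^\vee)}\in q_\alpha^{2\Z}$. A central character is \emph{regular integral} if it belongs to a finite-dimensional module. We use the following standard facts, see \cite{DP}, \cite{Ja}, \cite{VY}.

\begin{itemize}
\item[(F1)] A reduced word defines elements $X_j=\mathsf T_{i_1}\cdots\mathsf T_{i_{j-1}}(e_{i_j})\in U^+$ of weights $\beta_j$. Their ordered monomials, in either order, form a basis of the subalgebra they generate. For the longest element this subalgebra is $U^+$. For $j<k$ and a suitable sign, $X_jX_k-q^{\pm(\beta_j,\beta_k)}X_kX_j$ is a polynomial in $X_{j+1},\dots,X_{k-1}$.
\item[(F2)] Finite-dimensional modules are weight modules. The simple ones have highest weights $q^\mu$ with $\mu\in P^++\kappa P^\vee$, and satisfy the Weyl character formula. They are one-dimensional for $\mu\in\kappa P^\vee$.
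\item[(F3)] The Harish-Chandra projection is injective on the center, and $\chi_\nu=\chi_{\nu'}$ if and only if $\nu'\in W\nu+Y$.
\end{itemize}

\section{Preliminaries}

\subsection{Difference modules}
Let $\D=\bigoplus_{\gamma\in Q}R\tau_\gamma$, with $\tau_\gamma\tau_\delta=\tau_{\gamma+\delta}$ and $\tau_\gamma r=\sigma_\gamma(r)\tau_\gamma$. A \emph{difference module} is a finite-dimensional $\K$-space with a compatible action of $\D$. It is \emph{simple} if it is nonzero and has no proper nonzero $\D$-stable $\K$-subspace. In a basis, a difference module is a tuple of invertible matrices $A_i$ over $\K$ with $A_i\sigma_{\alpha_i}(A_j)=A_j\sigma_{\alpha_j}(A_i)$.

The group $q^Q$ is Zariski dense, so $R$ has no proper nonzero $Q$-stable ideal, and $\K^Q=\C$. It follows that $\D$ is simple and that every $\D$-module finitely generated over $R$ is torsion free. It also follows that $Q$-fixed vectors of a difference module that are independent over $\C$ are independent over $\K$. Hence the endomorphism algebra of a difference module is finite dimensional over $\C$.

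For a $U$-module $M$ and a $\D$-module $N$, let $M\odot N$ be $M\otimes_RN$ with the action
$$u(m\otimes x)=um\otimes\tau_\gamma x,\qquad u\in U_\gamma .$$
Ideals of $U$ are $Q$-graded, so $\Ann M$ annihilates $M\odot N$. The module $M\odot(\D/\D\mathfrak m_t)$ has weight spaces $M/\mathfrak m_{tq^\gamma}M$. It is one coset of the weighting of $M$ in the sense of \cite{N2}.

Let $N^\mu$ be $N$ with the action of $K_\lambda$ multiplied by $q^{(\mu,\lambda)}$. If $F$ is a finite-dimensional $U$-module with weights in $q^{\mu+Q}$, then
\begin{equation}\label{eq-had}
(M\odot N)\otimes F\simeq(M\otimes F)\odot N^\mu .
\end{equation}
The isomorphism sends $(m\otimes x)\otimes v$ to $(m\otimes v)\otimes\tau_\gamma x$ for $v$ of weight $q^{\mu+\gamma}$. We also note that $\Ann M\subset\Ann M'$ implies $\Ann(M\otimes F)\subset\Ann(M'\otimes F)$.

\subsection{Local exponents}
By a \emph{prime} we mean a prime ideal of $R$ of height one. The $Q$-orbit of a prime $p$ is a graph with edges $p\to\sigma_{\pm\alpha_i}p$. It is a Cayley graph of $Q/Q_p$, where $Q_p$ is the stabilizer.

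The closure of $q^{Q_p}$ preserves the divisor of $p$, and its dimension is the rank of $Q_p$. So $Q/Q_p$ has positive rank, and the rank is one exactly when $p=(K_\mu-a)$ with $\mu\in P$ primitive and $a\in\C^*$. We call such primes \emph{walls}. The orbit of a wall has two ends, and every other orbit has one.

Let $\N$ be a difference module, let $N$ be the $R$-span of a $\K$-basis, and put $N_p=R_pN$. A family of $R_p$-lattices $M_p\subset\N$ indexed by an orbit is \emph{equivariant} if $\tau_\gamma M_p=M_{\sigma_\gamma p}$ for all $\gamma$ and $p$.

\begin{lemma}\label{lem-end}
For each end of an orbit, there is a unique equivariant family that agrees with $(N_p)$ near this end. It does not depend on $N$.
\end{lemma}
\begin{proof}
For fixed $\gamma$, the equality $\tau_\gamma N_p=N_{\sigma_\gamma p}$ fails at finitely many primes only. Remove those at which it fails for some $\pm\alpha_i$ or for an element of a fixed basis of $Q_p$. On the remaining component that contains the given end, the equality holds for every $\gamma$ joining two vertices. So the family extends uniquely from this component to an equivariant one. Two choices of $N$ agree at almost all primes.
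\end{proof}

Put $\beta=\sum_{k=1}^ns_1\cdots s_{k-1}\alpha_k$. We write each wall as $(K_\mu-a)$ with $(\mu,\beta)\ge0$, fixing one of $\pm\mu$ if $(\mu,\beta)=0$. Let $(\N_p^\pm)$ be the equivariant families attached to the ends $\sigma_\gamma p$, $(\mu,\gamma)\to\pm\infty$.

\begin{definition}
The \emph{exponents} of $\N$ at a wall $p$ are the integers $k_i$ such that $\N_p^-=\bigoplus_i p^{k_i}R_pv_i$ for some basis $(v_i)$ of $\N_p^+$.
\end{definition}

The exponents depend only on the orbit of $p$. They can be read from the Smith normal form of the matrix of one operator $\tau_\gamma$. In one variable such invariants go back to \cite{vH}. The exponents of $\N^\mu$ at $\sigma_\mu p$ are those of $\N$ at $p$.

\subsection{Twisted localization}
By a pair of opposite \emph{root vectors} $X,X^-$ we mean $\mathsf T_w(e_i),\mathsf T_w(f_i)$ in either order. If $X$ has weight $\alpha$, the Casimir element
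\begin{equation}\label{eq-cas}
C=X^-X+\frac{q_\alpha K_\alpha+q_\alpha^{-1}K_{-\alpha}}{(q_\alpha-q_\alpha^{-1})^2}
=XX^-+\frac{q_\alpha^{-1}K_\alpha+q_\alpha K_{-\alpha}}{(q_\alpha-q_\alpha^{-1})^2}
\end{equation}
commutes with $X$, $X^-$, and $R$.

\begin{lemma}\label{lem-ore}
The powers of a root vector $X$ form an Ore set. The conjugation $\Ad X$ is diagonalizable on $U[X^{-1}]$, with eigenvalues in $q_\alpha^\Z$.
\end{lemma}
\begin{proof}
Applying an automorphism, we may assume $X=e_i$. Let $\mathsf l$ and $\mathsf r$ be the left and right multiplications by $X$. Each generator of $U$ is killed by a product of distinct operators $\mathsf l-q_\alpha^m\mathsf r$. For $e_j$ with $j\ne i$, this is the Serre relation, with $m=-d,-d+2,\dots,d$ and $d=-(\alpha_j,\alpha_i^\vee)$. For $f_i$ take $m=0,\pm2$. The other generators are clear. This gives the Ore condition on generators. It also shows that the generators are sums of eigenvectors of $\Ad X=\mathsf l\mathsf r^{-1}$.
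\end{proof}

For $s\in\C^*$, let $\phi_s$ be the automorphism of $U[X^{-1}]$ that acts by $s^m$ on the $q_\alpha^m$-eigenspace. Let $D_X^sM$ be the twist of $M[X^{-1}]$ by $\phi_s$. If $M$ is bounded, so is $D_X^sM$. The eigencomponents of an element $u$ are linear combinations of the elements $X^{-b}uX^b$, $b\ge0$. Therefore
\begin{equation}\label{eq-ann}
\Ann M\subset\Ann D_X^sM .
\end{equation}

\begin{lemma}\label{lem-refl}
If $\alpha_i$ is not $\nu$-integral, then $\Ann L(\nu)=\Ann L(s_i\nu)$.
\end{lemma}
\begin{proof}
Let $v$ be the highest weight vector and $b=(\nu,\alpha_i^\vee)$. For $a\in\Z_{>0}$ we have $e_if_i^av=[a][b-a]f_i^{a-1}v$, in terms of $q_{\alpha_i}$-numbers, and $e_jf_i^av=0$ for $j\ne i$. So $v$ survives localization at $f_i$. These formulas give $\phi_s(e_j)v$ for $s=q_{\alpha_i}^{-a}$, and hence for all $s$. For $s=q_{\alpha_i}^{-b}$, the vector $v\in D^s_{f_i}L(\nu)$ is a highest weight vector of weight $q^{s_i\nu-\rho}$. Now use \eqref{eq-ann} and symmetry.
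\end{proof}

The next statement replaces Duflo's theorem in our setting.

\begin{proposition}\label{prop-hw}
Let $M$ be an infinite-dimensional Cartan-finite module. Then $\Ann M$ annihilates some infinite-dimensional bounded $L(\nu)$.
\end{proposition}
\begin{proof}
The support of $M$ over $R$ has positive dimension. So it contains a point $t$ that is not a weight of any finite-dimensional module. Then $M\odot(\D/\D\mathfrak m_t)$ is bounded, infinite dimensional, and killed by $\Ann M$. Call a module with these three properties \emph{good}.

Fix a reduced word for the longest element of $W$, and let $U^{[k]}$ be generated by its first $k$ root vectors. We show by induction that $U^{[k]}$ acts locally finitely on some good module. Let $M_1$ be such a module for $k-1$, and let $X=\mathsf T_w(e_i)$ be the $k$th root vector, of weight $\alpha$. Since $U^{[k]}=U^{[k-1]}\C[X]$, we are done if the $X$-torsion submodule of $M_1$ is infinite dimensional.

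Otherwise $M_2=D_X^sM_1$ is nonzero. We claim that $U^{[k-1]}$ acts locally finitely on it. The element $w^{-1}$ sends the first $k-1$ roots to negative roots different from $-\alpha_i$. So there is a linear form $\xi$ that is positive on these roots and vanishes on $\alpha$. By (F1), the eigencomponents of $u\in U^{[k-1]}_\gamma$ lie in $\sum_{a\in\Z}X^aU^{[k-1]}_{\gamma-a\alpha}$. If $\xi(\gamma)$ is large, they kill a given vector $v\in M_1$, and hence all $X^{-b}v$. This proves the claim.

Take a weight vector $v\ne0$ of $M_1[X^{-1}]$ that is an eigenvector of $C$. We have $\phi_s(C)=C$ and $\phi_s(K_\alpha)=s^{-2}K_\alpha$. By \eqref{eq-cas} we can choose $s$ so that $X^-v=0$ in $M_2$. Again by \eqref{eq-cas}, $X^-X^{-a}v$ is a nonzero multiple of $X^{-a-1}v$ for all large $a$. Let $M_3$ be the quotient of $M_2$ by its $X^-$-torsion submodule. For large $a$, the classes of $X^{-a}v$ in $M_3$ are nonzero and $X$-torsion. So the $X$-torsion submodule of $M_3$ is good, which completes the induction.

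We obtain a good module all of whose simple subquotients are highest weight modules. By (F2), the finite-dimensional simple modules with weights in one coset have a weight in common. This weight has finite multiplicity, so the subquotients cannot all be finite dimensional.
\end{proof}

\section{Localization and tensor modules}

\subsection{Tensor modules}
From now on $X_k=\mathsf T_1\cdots\mathsf T_{k-1}(e_k)$ and $\beta_k=s_1\cdots s_{k-1}\alpha_k$, for $1\le k\le n$. By unitriangularity, the $\beta_k$ form a basis of $Q$ and the $\beta_k^\vee$ form a basis of $Q^\vee$. Comparing weights in (F1) gives $X_jX_k=q^{c_{jk}}X_kX_j$ for $j<k$, where $c_{jk}=\pm(\beta_j,\beta_k)$. So we can form $\widetilde U=U[X_1^{-1},\dots,X_n^{-1}]$.

Choose $\mu_k\in P$ with $(\mu_k,\beta_j)=c_{jk}$ for $j<k$ and $(\mu_k,\beta_j)=0$ for $j\ge k$. The elements $K_{\mu_k}X_k$ commute, so $\tau_{\beta_k}\mapsto K_{\mu_k}X_k$ embeds $\D$ in $\widetilde U$. Let $\B$ be the centralizer of $\D$.

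\begin{proposition}
Multiplication is an isomorphism $\D\otimes\B\simeq\widetilde U$.
\end{proposition}
\begin{proof}
We have $\widetilde U=\bigoplus_\gamma\widetilde U_0\tau_\gamma$. By Lemma \ref{lem-ore}, the commuting operators $\Ad X_k$ are diagonalizable on $\widetilde U_0$, with joint eigenvalues in $\prod_kq_{\beta_k}^\Z$. Each element of this product is the eigenvalue of exactly one $K_\mu$. Hence $\widetilde U_0=\bigoplus_\mu K_\mu\B$.
\end{proof}

For a $\D$-module $N$ and a $\B$-module $V$, the \emph{tensor module} $T(N,V)$ is $N\otimes V$ restricted to $U$. Note that $T(N,V)\odot N'=T(N\otimes_RN',V)$. Below, $V$ always denotes a finite-dimensional simple $\B$-module.

Call a $U$-module \emph{rational} if the action of $R$ extends to $\K$ and makes it a finite-dimensional $\K$-space. A nonzero rational module is \emph{irreducible} if it has no proper nonzero $U$-stable $\K$-subspace.

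\begin{proposition}\label{prop-rat}
Root vectors act bijectively on rational modules. The irreducible rational modules are exactly the $T(\N,V)$ with $\N$ a simple difference module. Both $\N$ and $V$ are unique up to isomorphism.
\end{proposition}
\begin{proof}
Suppose that $Xv=0$ with $v\ne0$. Then $X^a(X^-)^av$ is a nonzero $R$-multiple of $v$, so $(X^-)^av\ne0$. By \eqref{eq-cas}, $Cv=rv$ for a nonconstant $r\in\C[K_{\pm\alpha}]$. So the $\K$-linear operator $C$ has infinitely many eigenvalues $\sigma_{-a\alpha}(r)$, which is impossible. Thus $X$ is injective. Being semilinear, it is bijective.

Hence a rational module $\mathcal M$ is the same as a difference module with a commuting action of $\B$. This action factors through a finite-dimensional algebra. If $\mathcal M$ is irreducible, it therefore contains some $V$ and equals $\Hom_\B(V,\mathcal M)\otimes V$. The remaining claims follow because $\B$ maps onto $\End V$.
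\end{proof}

The algebra $\D\otimes\End V$ is simple, so the ideal $I_V=\Ann T(N,V)$ is the same for all $N\ne0$. It determines $V$, and $I_V\cap R=0$.

\begin{lemma}\label{lem-ideal}
The following hold.
\begin{itemize}
\item[(i)] If $N$ is a simple $\D$-module finitely generated over $R$, then $T(N,V)$ is simple. In particular, $I_V$ is primitive.
\item[(ii)] If $J\supset I_V$ is an ideal with $J\cap R=0$, then $J=I_V$.
\item[(iii)] Let $\Ann L(\nu)=I_V$. Then $\Ann L(\nu+y)=I_V$ for all $y\in Y$. All weights of $L(\nu)$ outside some hypersurface have multiplicity $\dim V$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For a submodule $M$, the chain of $R$-modules $M\subset X_k^{-1}M\subset\cdots$ stabilizes. So $M$ is a $\D\otimes\B$-submodule. For the last claim take $N=R$.

(ii) Let $A$ be the image of $U_0$ in $R\otimes\End V$. Given $b\in\B$, choose a monomial $x$ in the $X_k$ with $xb\in U$, and a monomial $y$ in the $f_i$ with $yx\in U_0$. By Proposition \ref{prop-rat}, $yx$ is invertible in the finite-dimensional algebra $\K A$. So the image of $b=(yx)^{-1}yxb$ lies in $\K A$, and $\K A=\K\otimes\End V$.

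If $J\ne I_V$, then $J$ has a homogeneous element outside $I_V$. After multiplication by root vectors it has weight zero. Thus $J\cap U_0$ maps onto a nonzero ideal of $A$. The $\K$-span of this ideal contains $1$, and so $J\cap R\neq0$.

(iii) For $X=e_i$, the proof of Lemma \ref{lem-ore} shows that $\phi_{-1}$ multiplies each generator of $U$ by a sign, and $K_\mu$ by $(-1)^{(\mu,\alpha_i^\vee)}$. It twists $L(\nu)$ into $L(\nu+\kappa\alpha_i^\vee)$. It preserves $I_V$, by \eqref{eq-ann} applied to $T(\K,V)$. This gives the first claim. Next, $A\supset r(R\otimes\End V)$ for some nonzero $r\in R$. If $t$ is a weight and $r(t)\ne0$, then $L(\nu)_t$ is a simple module over $A/\mathfrak m_tA=\End V$.
\end{proof}

\begin{lemma}\label{lem-filt}
Let $F$ be a finite-dimensional $U$-module. Then $T(R,V)\otimes F$ has a finite filtration with quotients $T(N_j,V_j)$, where each $N_j$ is nonzero and finitely generated over $R$. A primitive ideal $I\supset\Ann(T(R,V)\otimes F)$ with $I\cap R=0$ equals one of the $I_{V_j}$.
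\end{lemma}
\begin{proof}
The coproduct of $X_k$ lies in $X_k\otimes1+\sum_{\gamma>0}U\otimes U^+_\gamma$. So $X_k$ acts bijectively on the tensor product, which is thus a $\D\otimes\B$-module, finitely generated over $R$. The algebra $\B$ acts through a finite-dimensional quotient, and the powers of its radical give the filtration. The ideal $I$ contains a product of the $I_{V_j}$, hence one of them. Now apply Lemma \ref{lem-ideal}(ii).
\end{proof}

\subsection{Oscillator presentations}\label{subsec-osc}
Let $\g$ be of type $A$, $B$, or $C$. We recall the $q$-oscillator representations of \cite{Ha}, \cite{KO} in a convenient normalization. Take $a\in\C$ arbitrary in type $A$, $a=-(1+\kappa)/2$ in type $B$, and $a=-1/2$ in type $C$. Put $x_j=q^aK_{\eps_j}$ and $\langle x\rangle=(x-x^{-1})/(q-q^{-1})$.

Let $\tau_j$ be commuting symbols with $\tau_jx_k=q^{-\delta_{jk}}x_k\tau_j$. Computations with them are made with independent $x_j$, and at the end $\prod_j\tau_j^{\gamma_j}$ is replaced by $\tau_\gamma$. Set
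$$b_1^+=\tau_1,\quad b_1^-=\langle qx_1\rangle\tau_1^{-1},\qquad b_j^+=\langle x_j\rangle\tau_j,\quad b_j^-=\tau_j^{-1}\quad(j\ge2).$$

\begin{proposition}\label{prop-osc}
There is a homomorphism $\varphi_a:U\to\D$ that is the identity on $R$ and satisfies
$$\begin{array}{lll}
e_i\mapsto b_i^+b_{i+1}^-, & f_i\mapsto b_{i+1}^+b_i^-, & \text{for } i<\ell,\\[3pt]
e_n\mapsto b_n^+, & f_n\mapsto \sqrt{-1}\,\frac{1+q}{1-q}\,b_n^-, & \text{in type } B,\\[3pt]
e_n\mapsto (b_n^+)^2, & f_n\mapsto -(q+q^{-1})^{-2}(b_n^-)^2, & \text{in type } C.
\end{array}$$
The elements $\varphi_a(X_k)$ are invertible in $\D$.
\end{proposition}
\begin{proof}
Operators with different indices commute, and $b_j^+b_j^-=\langle x_j\rangle$, $b_j^-b_j^+=\langle qx_j\rangle$. The relations for $[e_i,f_j]$ follow by substitution. The Serre relations hold because, in the skew field of fractions, $b_j^\mp$ is a sum of eigenvectors of $\Ad b_j^\pm$ with eigenvalues $q$ and $q^{-1}$.

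We show by induction that $\varphi_a(X_k)$ is a nonzero scalar times $\tau_{\beta_k}$ times a monomial in $x_2,\dots,x_k$. This is clear for $k=1$. Let $k\geq2$ and $d=-(\alpha_k,\alpha_{k-1}^\vee)$. By the formula for $\mathsf T_{k-1}(e_k)$, the element $X_k$ is a nonzero multiple of $\prod_{s=1}^d(\mathsf l-q^{d-2s}\mathsf r)e_k$, where $\mathsf l,\mathsf r$ are the multiplications by $X_{k-1}$. Now $\varphi_a(e_k)$ is a combination of the terms $x_k^{d-2s}\tau_{\alpha_k}$, $0\le s\le d$, with nonzero coefficients. Since $\beta_{k-1}=\eps_1-\eps_k$, conjugation by $\varphi_a(X_{k-1})$ multiplies the $s$th term by $q^{d-2s}$. So exactly the term $s=0$ survives.
\end{proof}

Hence the pullback $\varphi_a^*R$ is a $\widetilde U$-module. It has the form $T(G,V^a)$, where $\dim V^a=1$ and $G$ is free of rank one over $R$. In particular,
\begin{equation}\label{eq-osc}
\ker\varphi_a=I_{V^a},\qquad \varphi_a^*\N=T(G\otimes_R\N,V^a).
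\end{equation}
The difference modules $\N$ and $G\otimes_R\N$ have the same exponents.

For $\gamma=\pm\alpha_i$, write the image of the generator of weight $\gamma$ as $r_\gamma\tau_\gamma$. Up to a nonzero scalar,
\begin{equation}\label{eq-r}
r_\gamma=\prod_{\gamma_1\le k<0}\langle q^{-k}x_1\rangle\ \prod_{j\ge2}\ \prod_{0\le k<\gamma_j}\langle q^{-k}x_j\rangle .
\end{equation}
Consider a step from $x_j=\pm q^{m}$ to $x_j=\pm q^{m+\gamma_j}$, with $m\in\Z$. We say that it \emph{crosses the $j$th cut} if exactly one of $m$, $m+\gamma_j$ is negative. Since $(\beta,\eps_1)>0$ and $(\beta,\eps_j)<0$ for $j\ge2$, formula \eqref{eq-r} has the following meaning. The $x_j$-factor of $r_\gamma$ vanishes at the target exactly when the step crosses the cut in the direction opposite to $\beta$, and then the zero is simple.

An \emph{oscillator weight} is a weight $\nu^0=m-a\one+\rho$ of the following form. In types $B$ and $C$, $m=-\one$. In type $A$, $m=(-1,\dots,-1,m_j,0,\dots,0)$ for some $j$ and some $m_j\in\C$, and $a=\frac1{n+1}\sum_km_k$.

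\begin{lemma}\label{lem-oschw}
For an oscillator weight $\nu^0$, the module $L(\nu^0)$ is bounded and is killed by $\ker\varphi_a$.
\end{lemma}
\begin{proof}
Let $t=q^{\nu^0-\rho}$, and let $v$ be the class of $1$ in the multiplicity-free module $\varphi_a^*(\D/\D\mathfrak m_t)$. The step from $t$ by any $\alpha_i$ crosses a cut. A closed path that starts with this step crosses the same cut in both directions. So $U_{-\alpha_i}e_iv=0$, and $Uv/\sum_iUe_iv$ is a nonzero module of highest weight $t$.
\end{proof}

\section{Central characters and bounded highest weight modules}

\subsection{Characters of bounded modules}
Let $W_\nu=\{w\in W\mid w\nu-\nu\in Q+Y\}$. If a multiple of a root $\alpha$ equals $\gamma+\kappa\delta$ with $\gamma\in Q$ and $\delta\in Q^\vee$, then $\gamma$ and $\delta$ are proportional to $\alpha$, because $\kappa\notin\mathbb Q$. Hence $s_\alpha\in W_\nu$ if and only if $\alpha$ is $\nu$-integral.

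For $w\in W_\nu$ and $\xi\in\nu+P$, let $w*\xi$ be the unique element of $(\xi+Q)\cap(w\xi+Y)$. This is an affine action with linear part $w$. Since $W_\nu$ is finite, $w*\xi=o+w(\xi-o)$ for some $o\in\h^*$. Let $\Pi$ be the Weyl denominator. By (F3), the \emph{numerator} of $L(\nu)$ can be written as
$$\Pi\ch L(\nu)=\sum_{w\in W_\nu}c_we^{w*\nu},$$
where $c_w\in\mathbb Q$ depends only on $w*\nu$. We have $c_1>0$, and $c_w=0$ unless $w*\nu\le\nu$. Put $\mathbf c=\sum c_ww\in\C W$ and $b_0=|\Delta^+|-n$.

\begin{lemma}\label{lem-char}
If $L(\nu)$ is bounded, then $\mathbf c$ annihilates $S^k(\h^*)$ for all $k<b_0$. If in addition the weights of $L(\nu)$ are not Zariski dense, this also holds for $k=b_0$.
\end{lemma}
\begin{proof}
Set $\Theta(\xi)=\sum_wc_we^{w*\xi}$. For $\mu\in P$ we have
\begin{equation}\label{eq-coh}
\Big(\sum_{x\in W}e^{x\mu}\Big)\Theta(\nu)=\sum_{x\in W}\Theta(\nu+x\mu).
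\end{equation}
The equality $\chi_{\nu+x\mu}=\chi_{\nu+\mu}$ means that $\nu+x\mu=w*\nu+w\mu$ for some $w\in W_\nu$. For $\mu$ outside finitely many proper affine subspaces, this forces $x=w$ and $w*\nu=\nu$. In that case $\Theta(\nu+x\mu)=\Theta(\nu+\mu)$. The first factor in \eqref{eq-coh} is a virtual finite-dimensional character. Projecting to $\chi_{\nu+\mu}$, we see that for such $\mu$ the series $\Theta(\nu+\mu)/\Pi$ is a linear combination of characters of subquotients of modules $L(\nu)\otimes F$.

Substitute $e^{s(\eta,h)}$ for $e^\eta$, where $h$ is real and strictly dominant, and let $s\to0^+$. A bounded highest weight character is $O(s^{-n})$, and $\Pi$ vanishes to order $|\Delta^+|$. So $\Theta(\nu+\mu)=O(s^{b_0})$, that is,
$$\sum_wc_w\big(w(\nu+\mu-o),h\big)^k=0\qquad(k<b_0).$$
The allowed pairs $(\mu,h)$ are Zariski dense, and $k$th powers span $S^k(\h^*)$. This proves the first claim.

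A nonzero element of $R$ vanishes at only $O(d^{n-1})$ of the points $tq^{-\sum a_i\alpha_i}$ with $0\le a_i\le d$. So if the weights are not dense, the characters above are $O(s^{1-n})$. This gives the second claim.
\end{proof}

For an irreducible representation $\theta$ of $W$, let $b(\theta)$ be the least $k$ such that $\theta$ occurs in $S^k(\h^*)$. We have $b(\sgn)=|\Delta^+|$. By the known fake degrees, \cite[\S\S11.4, 13.2]{C}, every other $\theta$ has $b(\theta)\le b_0$, and equality holds only for the following representations:
\begin{itemize}
\item[(a)] in type $A$, the product of $\sgn$ and the reflection representation;
\item[(b)] in types $B$ and $C$, the character other than $\sgn$ that restricts to the sign character of $W(D_n)$. For $B_2=C_2$ there is one such character for each numbering.
\end{itemize}
Indeed, in types $D_n$ ($n\geq4$), $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, the least positive value of $|\Delta^+|-b(\theta)$ is $2n-3$, $11$, $17$, $29$, $8$, $3$, respectively. By Lemma \ref{lem-char}, if $L(\nu)$ is bounded, then $w\mapsto c_w$ is a combination of matrix coefficients of $\sgn$ and of the representations (a), (b).

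\begin{proposition}\label{prop-bounded}
Let $L(\nu)$ be bounded and infinite dimensional. Then its weights are Zariski dense, and $\g$ is of type $A$, $B$, or $C$. Moreover, there are an oscillator weight $\nu^0$ and an element $\mu\in P^++\kappa P^\vee$ such that:
\begin{itemize}
\item[(i)] in type $A$, $\nu=\nu^0+\mu$;
\item[(ii)] in types $B$ and $C$, $W_\nu=W(D_n)$, and $\nu^0+\mu$ equals $\nu$ or $s_n\nu$.
\end{itemize}
For $B_2=C_2$, statement {\rm(ii)} holds for one of the two numberings.
\end{proposition}
\begin{proof}
If $\mathbf c$ is a multiple of $\sum_W\sgn(w)w$, then $\nu-o\in P$ and the numerator is divisible by $\Pi$. Then $L(\nu)$ is finite dimensional. So one of the representations (a), (b) contributes to $\mathbf c$, and the first two claims follow from Lemma \ref{lem-char}.

\emph{Type $A$.} The group $W_\nu$ is the Young subgroup that preserves the classes of the $q^{2\nu_j}$ modulo $q^{2\Z}$. After tensoring with a one-dimensional module, we may assume that $w*\nu=w\nu$. We claim that deleting some coordinate $\nu_j$ leaves a sequence with positive integer gaps. Statement (i) follows from this: subtract a weakly decreasing integer vector $\mu$ that makes all these gaps equal to $1$.

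For a reflection group with $d$ reflections, the sign representation occurs in degree $d$ of the symmetric algebra, and all other irreducible representations occur in lower degrees. So $W_\nu$ has at least $b_0$ reflections, and is either $W$ or the stabilizer of an index $j$. In the second case $\mathbf c$ is a multiple of the antisymmetrizer of $W_\nu$. Since $\nu$ is the highest exponent in the numerator, the claim follows.

Let $W_\nu=W$. Join $j<k$ by an edge if $\nu_j-\nu_k\le0$. Suppose that this graph contains a triangle or two disjoint edges, and let $H$ be generated by the corresponding transpositions. Then $w\nu\ge\nu$ for $w\in H$, so $\sum_{w\in H}c_w>0$. But neither $\sgn$ nor the representation (a) has an $H$-fixed vector, so this sum is zero. Hence all edges have a common vertex, and we delete it.

\emph{Types $B$ and $C$ with $W_\nu\ne W$.} If $n\ge3$, then $c_w=c_1\sgn(w)$ on $W(D_n)$, so $W_\nu=W(D_n)$. If $n=2$, then
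\begin{equation}\label{eq-b2}
c_{-w}=c_w,\qquad\textstyle\sum_wc_w=0,
\end{equation}
so $W_\nu$ properly contains $\{\pm1\}$. If it contained a rotation of order $4$, then $\nu_1\pm\nu_2\in\Z+\kappa\Z$, and so $W_\nu=W$. Thus $W_\nu=W(D_2)$ for one numbering, and $\mathbf c$ is a multiple of its antisymmetrizer.

In both cases the roots $\eps_j\pm\eps_k$ are $\nu$-integral. So $\nu=\lambda+\kappa\delta$ with $\lambda,\delta\in\Z^n\cup(\frac12+\Z)^n$. Antisymmetry gives $\lambda_1>\dots>\lambda_{n-1}>|\lambda_n|$. Since $\alpha_n$ is not $\nu$-integral, $\delta$ is half-integral in type $B$, and $\lambda$ is half-integral in type $C$. The oscillator weight is $(n-1,\dots,1,0)+\frac\kappa2\one$ in type $B$, and $(n-\frac12,\dots,\frac12)$ in type $C$. This gives (ii), where we use $s_n\nu$ if $\lambda_n<0$.

\emph{Types $B$ and $C$ with $W_\nu=W$.} We show that this case does not occur. We may assume $\nu\in P$. If $n\ge3$, the numerator is antisymmetric for $W(D_n)$, so $\nu_1>\dots>\nu_{n-1}>|\nu_n|$. Then $\nu_n\le0$, since $L(\nu)$ is infinite dimensional. The subalgebra attached to $\alpha_{n-1},\alpha_n$ therefore has an infinite-dimensional bounded simple module of integral highest weight. So we may assume that $\g$ is of type $B_2$.

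We use the standard translation formula, \cite[\S\S7.5--7.6]{Hu}, whose proof involves only weights. Let $\nu^+$ be the dominant conjugate of $\nu\in P$, and let $\xi\in P^+$ be fixed by the stabilizer of $\nu^+$. Let $F$ be the simple finite-dimensional module with extremal weight $\xi-\nu^+$. Then the numerator of the $\chi_\xi$-component of $L(\nu)\otimes F$ is obtained by the substitution
\begin{equation}\label{eq-transl}
e^{w\nu^+}\mapsto e^{w\xi}.
\end{equation}

By \eqref{eq-b2}, $\nu\ne0$. The translate of $L(\nu)$ to one of $\omega_1,\omega_2$ is nonzero. This is clear for singular $\nu$. For regular $\nu$ it holds because the numerator is not $W$-antisymmetric. So some $L(\xi)$ with $\xi\in W\omega_i$ is bounded. By \eqref{eq-b2}, its numerator is $e^\xi+e^{-\xi}-e^\eta-e^{-\eta}$, where $W\omega_i=\{\pm\xi,\pm\eta\}$. Hence $\xi=\omega_i$, and
$$\ch L(\omega_i)=e^{\omega_i-\rho}\prod_\alpha(1-e^{-\alpha})^{-1},$$
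where $\alpha$ runs over the two short positive roots if $i=1$, and over the two long ones if $i=2$.

If $i=2$, no two weights differ by $\alpha_2$. Then $e_2=f_2=0$ and $K_{\alpha_2}^2=1$ on the module, which contradicts the character. If $i=1$, the module is multiplicity free of highest weight $q^{-\omega_2}$. Let $v$ be its highest weight vector and $u=f_1f_2v$. The defining relations give $u\ne0$, $f_2^2v\ne0$, and
\begin{align*}
e_1(f_2u)&=f_2^2v, & e_2(f_2u)&=-u,\\
e_1(f_1f_2^2v)&=(q+q^{-1})f_2^2v, & e_2(f_1f_2^2v)&=-(q+2+q^{-1})u.
\end{align*}
So $f_2u$ and $f_1f_2^2v$ are independent vectors of the same weight, a contradiction.
\end{proof}

\subsection{The finite-dimensional simple $\B$-modules}

\begin{definition}\label{def-lambda}
The set $\Lambda$ consists of the following weights $\nu$.
\begin{itemize}
\item[(A)] In type $A$: $\nu_j-\nu_{j+1}\in\Z_{>0}$ for $2\le j\le n$, and $q^{2(\nu_1-\nu_2)}\notin q^{2\Z_{>0}}$. These weights are taken modulo $Y$. For $n=1$ we also identify $\nu$ and $-\nu$ when both qualify.
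\item[(B)] In type $B$: $\nu=\lambda+\frac\kappa2\one$, where $\lambda\in\Z^n\cup(\frac12+\Z)^n$ and $\lambda_1>\dots>\lambda_{n-1}>|\lambda_n|$.
\item[(C)] In type $C$: $\nu=\lambda$ or $\nu=\lambda+\frac\kappa2\one$, where $\lambda\in(\frac12+\Z)^n$ and $\lambda_1>\dots>\lambda_n>0$.
\end{itemize}
For $B_2=C_2$, the set $\Lambda$ is the disjoint union of {\rm(B)} and {\rm(C)}. All objects attached to $\nu$ are then formed with the numbering to which $\nu$ belongs.
\end{definition}

\begin{proposition}\label{prop-list}
The map $\nu\mapsto\Ann L(\nu)$ is a bijection from $\Lambda$ onto the set of annihilators of infinite-dimensional bounded simple highest weight modules. Each of these ideals equals $I_{V_\nu}$ for a unique $V_\nu$. If $\chi_\nu$ is not regular integral, no other element of $\Lambda$ has central character $\chi_\nu$.
\end{proposition}
\begin{proof}
Let $\nu=\nu^0+\mu$ be as in Proposition \ref{prop-bounded}, and let $F$ be simple of highest weight $q^\mu$. Then $L(\nu)$ is a subquotient of $L(\nu^0)\otimes F$. By Lemma \ref{lem-oschw} it is bounded, and
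\begin{equation}\label{eq-incl}
\Ann L(\nu)\supset\Ann(T(R,V^a)\otimes F).
\end{equation}
In types $B$ and $C$, the module $L(s_n\nu)$ is also bounded and has the same annihilator, by Lemma \ref{lem-refl} and its proof. Every weight in $\Lambda$ arises in one of these ways, and so gives an infinite-dimensional bounded module. By density of the weights and Lemma \ref{lem-filt}, the annihilator of every infinite-dimensional bounded $L(\nu)$ is some $I_V$. Lemmas \ref{lem-ideal}(iii) and \ref{lem-refl} now show that the map is well defined.

In types $B$ and $C$, the same two lemmas let us change $\nu$ by $Y$ and by $s_n$, and this brings it into $\Lambda$. By (F3), distinct elements of $\Lambda$ have distinct central characters.

Let $\g$ be of type $A$. Call a module \emph{$\mathfrak l$-finite} if $e_i,f_i$ act locally nilpotently on it for all $i\ge2$. Put $b=(n+1)a$. Let $L_a$ be the module of Lemma \ref{lem-oschw} with $m=(b,0,\dots,0)$ if that module is infinite dimensional, and with $m=(-1,b+1,0,\dots,0)$ otherwise. Then $L_a$ is infinite dimensional and $\mathfrak l$-finite, and $\Ann L_a=I_{V^a}$ by Lemma \ref{lem-ideal}(ii). By \eqref{eq-incl}, $\Ann L(\nu)$ contains the annihilator of a composition factor $L(\nu')$ of $L_a\otimes F$. This factor is infinite dimensional, so the two annihilators are equal. It is $\mathfrak l$-finite, so $\nu'\in\Lambda$ modulo $Y$. This proves surjectivity.

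The central character determines the multiset $\{q^{2\nu_j}\}$. By condition (A), the multiset determines $\nu\in\Lambda$, unless its entries are distinct and congruent modulo $q^{2\Z}$. That is the regular integral case. There, after tensoring with a one-dimensional module, the candidates are $\nu^{(1)},\dots,\nu^{(n)}$, where $\nu^{(k)}$ is obtained from a regular dominant $\nu^+\in P$ by moving its $(k+1)$st coordinate to the front.

The numerator of $L(\nu^{(k)})$ is $\sum_{j\ge k}a_j\Theta_j$ with $a_k=1$, where $\Theta_j$ is the antisymmetrization of $e^{\nu^{(j)}}$ in the last $n$ coordinates. Translate to $\xi=\rho-\omega_i$ by \eqref{eq-transl}. Only $\Theta_{i-1}$ and $\Theta_i$ survive. So $k$ is the least $i$ for which the translate is nonzero. This property depends only on the annihilator, which proves injectivity.
\end{proof}

\begin{remark}
By Lemma \ref{lem-ideal}(iii), the number $d(\nu)=\dim V_\nu$ is the generic weight multiplicity of $L(\nu)$. Suppose that $\chi_\nu$ is not regular integral. Then the numerator is a single antisymmetrized exponential, and we obtain the following values. In type $A$, $d(\nu)=\prod_{2\le j<k\le n+1}\frac{\nu_j-\nu_k}{k-j}$. In type $B$, $d(\nu)$ is the dimension of the simple $\mathfrak{so}(2n)$-module of highest weight $\lambda-(n-1,\dots,0)$. In type $C$, it is that dimension divided by $2^{n-1}$, as in \cite{M}.
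\end{remark}

\section{Translation functors and the classification}

\subsection{Existence}
\begin{theorem}\label{thm-exist}
Infinite-dimensional Cartan-finite $U$-modules exist if and only if $\g$ is of type $A$, $B$, or $C$. A Cartan-finite module that is torsion over $R$ is finite dimensional.
\end{theorem}
\begin{proof}
Let $M$ be Cartan-finite and infinite dimensional. By Propositions \ref{prop-hw} and \ref{prop-bounded}, $\g$ is of one of these types, and $\Ann M$ kills a module with Zariski dense weights. So $\Ann M\cap R=0$, and $M$ is not torsion. Conversely, $\varphi_a^*R$ is an example in each of the three types.
\end{proof}

\subsection{Lattices}
A \emph{lattice} in a rational module is a Cartan-finite submodule that spans it over $\K$. The existence of a lattice passes to rational subquotients and to tensor products with finite-dimensional modules. It is also preserved by $-\odot N$ when $N$ is finitely generated over $R$.

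\begin{definition}\label{def-adm}
For a weight $\nu$ and a wall $p$, let $\mathbf m_\nu(p)$ be the number of $j\in\{1,\dots,\ell\}$ such that
$$p=(K_{\eps_j}-z)\quad\text{for some } z\in\pm q^{(\nu-\rho)_\ell+\Z}.$$
A difference module is \emph{$\nu$-admissible} if, at every wall $p$, all its exponents lie between $0$ and $\mathbf m_\nu(p)$.
\end{definition}

For $n\ge2$, the function $\mathbf m_\nu$ equals $1$ on $2\ell$ orbits and vanishes elsewhere. For $n=1$ it can take the value $2$. If $\mu\in P+\kappa P^\vee$, the numbers $q^{\mu_j}$ agree modulo $\pm q^\Z$. Hence, for $\nu'\in\nu+\mu+Q$,
\begin{equation}\label{eq-shift}
\N\text{ is $\nu$-admissible}\iff\N^\mu\text{ is $\nu'$-admissible}.
\end{equation}

\begin{lemma}\label{lem-osclat}
Let $\nu^0=m-a\one+\rho$ be an oscillator weight with $m_\ell\in\Z$. Then $T(\N,V^a)$ has a lattice if and only if $\N$ is $\nu^0$-admissible.
\end{lemma}
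\begin{proof}
By \eqref{eq-osc} we may consider $\varphi_a^*\N$ instead. The walls with $\mathbf m_{\nu^0}>0$ are the primes $(x_j\pm q^k)$, $k\in\Z$. Let $N$ be the $R$-span of a basis of $\N$. A lattice gives a family of $R_p$-lattices $M_p$, equal to $N_p$ for almost all $p$, such that
\begin{equation}\label{eq-lat}
r_\gamma\tau_\gamma M_p\subset M_{\sigma_\gamma p}\qquad(\gamma=\pm\alpha_i).
\end{equation}
Conversely, such a family gives the lattice $\bigcap_pM_p$, which lies between $rN$ and $r^{-1}N$ for some nonzero $r\in R$. On almost all orbits $(N_p)$ is equivariant and satisfies \eqref{eq-lat}. So we may treat one orbit at a time.

Suppose that the orbit contains no prime $(x_j\pm q^k)$. Then all $r_\gamma$ are units along it, and \eqref{eq-lat} means equivariance. By Lemma \ref{lem-end}, the family always exists if the orbit has one end. For a wall, it exists if and only if $\N_p^+=\N_p^-$.

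Suppose that $\mathbf m_{\nu^0}=1$ on the orbit. The cut divides it into two halves. Each half is connected by edges that have unit coefficients in both directions. So $M_p$ must be $\N_p^+$ on the half towards which $\beta$ points, and $\N_p^-$ on the other half. By \eqref{eq-r}, the remaining conditions in \eqref{eq-lat} say exactly that $p\N_p^+\subset\N_p^-\subset\N_p^+$.

Finally, let $n=1$ and $\mathbf m_{\nu^0}=2$. Then $r_{\alpha_1}=1$, and $r_{-\alpha_1}$ has two simple zeros or one double zero on the orbit. Transport all $M_p$ to one prime. They must form an increasing chain from $\N_p^-$ to $\N_p^+$, with two steps killed by $p$ in the first case, and one step killed by $p^2$ in the second. Such a chain exists if and only if $p^2\N_p^+\subset\N_p^-\subset\N_p^+$. In the first case take $\N_p^-+p\N_p^+$ as the middle term.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $L,L'$ be simple modules with annihilators $I_V,I_{V'}$. Suppose that $L'\subset L\otimes F$, where $F$ is finite dimensional with weights in $q^{\mu+Q}$. Then $T(\N,V)$ has a lattice if and only if $T(\N^\mu,V')$ has one.
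\end{lemma}
\begin{proof}
By Lemma \ref{lem-filt}, $T(R,V)\otimes F$ has a subquotient $T(N,V')$ with $N\ne0$ finitely generated over $R$. By \eqref{eq-had}, $T(N\otimes_R\N^\mu,V')$ is a subquotient of $T(\N,V)\otimes F$. So it has a lattice if $T(\N,V)$ does. Now apply $-\odot\Hom_R(N,R)$. Since $N$ is nonzero and torsion free, evaluation maps the result onto $T(\N^\mu,V')$, which therefore has a lattice.

By adjunction, $L$ is a quotient of $L'\otimes F^*$ for the appropriate dual $F^*$. The same argument gives the converse.
\end{proof}

\begin{proposition}\label{prop-lattice}
For $\nu\in\Lambda$, the module $T(\N,V_\nu)$ has a lattice if and only if $\N$ is $\nu$-admissible.
\end{proposition}
\begin{proof}
First assume that $\chi_\nu$ is not regular integral. In type $B$, replace $\nu$ by $s_n\nu$ if $\lambda_n<0$. This changes neither $\Ann L(\nu)$ nor $\mathbf m_\nu$. We can now write $\nu=\nu^0+\mu$, where $\mu\in P^++\kappa P^\vee$ and $\nu^0$ is as in Lemma \ref{lem-osclat}; in type $A$ take $m=(m_1,0,\dots,0)$.

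Let $F$ be simple of highest weight $q^\mu$. Since $L(\nu)$ is a subquotient of $L(\nu^0)\otimes F$, the module $L(\nu^0)$ is infinite dimensional, and so its annihilator is $I_{V^a}$. The $\chi_\nu$-component of $L(\nu^0)\otimes F$ has a simple submodule $L'$. It is infinite dimensional, because $L(\nu^0)$ is a quotient of $L'\otimes F^*$. By Proposition \ref{prop-list}, $\Ann L'=I_{V_\nu}$. The claim follows from Lemmas \ref{lem-osclat} and \ref{lem-transfer}, together with \eqref{eq-shift}.

Now let $\chi_\nu$ be regular integral, so that $\g$ is of type $A$. The proof of Proposition \ref{prop-list} shows that $L(\nu)$ has a nonzero translate with singular central character. A simple submodule $L(\nu')$ of this translate is infinite dimensional and $\mathfrak l$-finite, so $\nu'\in\Lambda$ modulo $Y$. The claim holds for $\nu'$ by the first part. Lemma \ref{lem-transfer} and \eqref{eq-shift} give it for $\nu$.
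\end{proof}

\subsection{The classification}
The finite-dimensional simple modules are given by (F2). We can now describe all other simple Cartan-finite modules.

\begin{theorem}\label{thm-main}
Let $\g$ be of type $A$, $B$, or $C$.
\begin{itemize}
\item[(i)] Let $\nu\in\Lambda$, and let $\N$ be a simple $\nu$-admissible difference module. Then $T(\N,V_\nu)$ has a unique simple submodule $M(\nu,\N)$. This submodule is Cartan-finite and torsion free of rank $d(\nu)\dim_\K\N$. Its annihilator is $\Ann L(\nu)$.
\item[(ii)] Every infinite-dimensional simple Cartan-finite module is isomorphic to some $M(\nu,\N)$.
\item[(iii)] $M(\nu,\N)\simeq M(\nu',\N')$ if and only if $\nu=\nu'$ in $\Lambda$ and $\N\simeq\N'$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Proposition \ref{prop-rat}, every nonzero submodule spans $T(\N,V_\nu)$ over $\K$. So any two of them meet nontrivially, and there is at most one simple submodule.

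By Proposition \ref{prop-lattice} there is a lattice $M$. If $M'\subset M$ is a nonzero submodule, then $M/M'$ is torsion, hence finite dimensional by Theorem \ref{thm-exist}. It is a weight module with central character $\chi_\nu$, so its weights lie in a finite set $\Omega$ independent of $M'$. Thus
$$\dim M/M'\le\sum_{t\in\Omega}\dim M/\mathfrak m_tM .$$
A nonzero submodule of maximal codimension is simple. Its rank and annihilator are those of $T(\N,V_\nu)$.

(ii) Let $M$ be such a module. Its torsion part is a submodule, so $M$ is torsion free by Theorem \ref{thm-exist}. The rational module $M\odot\K$ is irreducible, because every nonzero $U$-stable $\K$-subspace meets $M$. Hence $M\odot\K=T(\N,V)$ with $\N$ simple, and $\Ann M=I_V$. By Propositions \ref{prop-hw} and \ref{prop-bounded} and Lemma \ref{lem-ideal}(ii), this ideal is the annihilator of an infinite-dimensional bounded simple highest weight module. By Proposition \ref{prop-list}, it equals $\Ann L(\nu)$ for some $\nu\in\Lambda$. So $V=V_\nu$, where for $B_2=C_2$ we use the numbering of $\nu$. Since $M$ is a lattice, $\N$ is $\nu$-admissible.

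(iii) The annihilator determines $\nu$ by Proposition \ref{prop-list}. The module $M\odot\K$ then determines $\N$ by Proposition \ref{prop-rat}.
\end{proof}

\section{Applications}

\subsection{Free modules}
The next result singles out the free modules in Theorem \ref{thm-main}. For the classical version of its first statement, see \cite{Me}.

\begin{corollary}
If $\chi_\nu$ is not regular integral, in particular in types $B$ and $C$, then $M=M(\nu,\N)$ is free over $R$. In general, $M$ is free if and only if $\dim M/\mathfrak m_tM$ equals the rank of $M$ for each of the finitely many highest weights $t$ of finite-dimensional simple modules with central character $\chi_\nu$.
\end{corollary}
\begin{proof}
For a $U$-module $M'$, the space $\Hom_R(M',R)$ is a right $U$-module by $\psi u=\sigma_{-\gamma}\circ\psi\circ u$, $u\in U_\gamma$. We make it a left module by the antiautomorphism that exchanges $e_i$ and $f_i$ and fixes $R$. By (F3), this antiautomorphism fixes the center.

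A $U$-free resolution of $M$ is $R$-free. So for $j>0$, the space $\Ext_R^j(M,R)$ is a Cartan-finite torsion module with central character $\chi_\nu$. By Theorem \ref{thm-exist} it is finite dimensional. If it is nonzero, its support contains one of the points $t$. Hence $M$ is projective if and only if it is locally free at these points. Finitely generated projective modules over Laurent polynomial rings are free, \cite{Sw}.
\end{proof}

\subsection{The possible ranks}
\begin{corollary}
For $\nu\in\Lambda$, the ranks of the simple Cartan-finite modules with annihilator $\Ann L(\nu)$ are exactly the positive multiples of $d(\nu)$. Each of them is the rank of such a module that is free over $R$.
\end{corollary}
\begin{proof}
Put $\tau=\tau_{\alpha_1}$, $\sigma=\sigma_{\alpha_1}$, and $K=K_{\omega_1}$. For $r\geq1$, let $N$ be the quotient of $\D$ by the left ideal generated by $\tau^r-K$ and $\tau_{\alpha_i}-1$, $i\ge2$. It is $R$-free with basis $1,\tau,\dots,\tau^{r-1}$. The operator $\tau^r$ multiplies each basis vector by a nonzero scalar multiple of $K$.

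A difference submodule of $\K\otimes_RN$ of dimension $k$ gives a nonzero vector $w$ in the $k$th exterior power with $\tau w=hw$, $h\in\K^*$. If $f$ is a nonzero coordinate of $w$, then $\sigma^r(f)K^k$ is a scalar multiple of $h\,\sigma(h)\cdots\sigma^{r-1}(h)f$. Comparing degrees in $K$ gives $k=r\deg h$, so $k=0$ or $k=r$. As quotients of $N$ are torsion free, $N$ is simple. By Lemma \ref{lem-ideal}(i), $T(N,V_\nu)$ is simple. It is free of rank $r\,d(\nu)$.
\end{proof}

\subsection{The case $\dim\N=1$: exponentiation and Fourier transform}
Let $g=(\psi,c)$, where $c\in\Hom(Q,\C^*)$, and $\psi:Q\to P$ is additive with $(\psi\gamma,\delta)=(\gamma,\psi\delta)$. Define the difference module $\mathcal E_g=\K v$ by
$$\tau_\gamma v=c(\gamma)\,q^{-(\gamma,\psi\gamma)/2}K_{\psi\gamma}\,v .$$
We identify $(\psi,c)$ with $(\psi,c\,q^{(\mu,\cdot)})$ for $\mu\in P$.

For the orbit $O$ of a wall $(K_{\eps_j}-z)$, consider $\K v$ with
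$$\tau_\gamma v=\prod_{0\le k<\gamma_j}(q^{-k}K_{\eps_j}-z)\prod_{\gamma_j\le k<0}(q^{-k}K_{\eps_j}-z)^{-1}\,v .$$
Its exponent is $\pm1$ on $O$ and $0$ elsewhere. Let $\Gamma_O$ be this module or its dual, whichever has exponent $1$.

Let $S$ be a collection of orbits of walls in which each $O$ occurs at most $\mathbf m_\nu(O)$ times. For $n\ge2$ it is a subset of a set with $2\ell$ elements. Put
$$T(g,\nu,S)=M\Big(\nu,\ \mathcal E_g\otimes_\K\bigotimes_{O\in S}\Gamma_O\Big).$$
The factor $\mathcal E_g$ plays the role of the exponentiation in \cite{GN}. The factor $\Gamma_O$ moves a zero from one of the operators $b_j^\pm$ to the other, as the Fourier transform does.

\begin{corollary}
The modules $T(g,\nu,S)$ form a complete list, without repetition, of the simple Cartan-finite modules with annihilator $\Ann L(\nu)$ and minimal rank $d(\nu)$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm-main}, we must list the one-dimensional $\nu$-admissible difference modules. Their exponents add under tensor product, and they determine $S$. So it remains to treat a module $\N$ with all exponents zero. By Lemma \ref{lem-end}, $\N$ contains a unique $\D$-stable $R$-submodule $Rv\ne0$. Then $\gamma\mapsto\tau_\gamma v/v$ is a cocycle with values in $R^\times=\C^*\times P$. It is determined up to the coboundary of a unit. Solving the cocycle equation gives exactly the modules $\mathcal E_g$, with the identifications stated above.
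\end{proof}

\begin{thebibliography}{CGLW}

\bibitem[Bl]{Bl} R. Block, The irreducible representations of the Lie algebra $\mathfrak{sl}(2)$ and of the Weyl algebra, Adv. Math. 39 (1981), 69--110.

\bibitem[C]{C} R. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[CGLW]{CGLW} H. Chen, Y. Gao, X. Liu, L. Wang, $U^0$-free quantum group representations.

\bibitem[DP]{DP} C. De Concini, C. Procesi, Quantum groups, in: Lecture Notes in Math. 1565, Springer, 1993, 31--140.

\bibitem[FL]{FL} V. Futorny, X. Liu, Dimension growth and Gelfand--Kirillov dimension of representations of quantum groups, arXiv:2512.14385.

\bibitem[GKM]{GKM} D. Grantcharov, L. K\v ri\v zka, V. Mazorchuk, Simple $\mathfrak{sl}_2$-modules that are torsion free $U(\h)$-modules of rank $1$, arXiv:2603.04303.

\bibitem[GN]{GN} D. Grantcharov, K. Nguyen, Exponentiation and Fourier transform of tensor modules of $\mathfrak{sl}(n+1)$, J. Pure Appl. Algebra 226 (2022).

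\bibitem[GNZ]{GNZ} D. Grantcharov, K. Nguyen, K. Zhao, On $U(\h)$-free modules of finite rank over $\mathfrak{sl}(2)$, arXiv:2606.28096.

\bibitem[Ha]{Ha} T. Hayashi, $Q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras, Comm. Math. Phys. 127 (1990), 129--144.

\bibitem[vH]{vH} M. van Hoeij, Finite singularities and hypergeometric solutions of linear recurrence equations, J. Pure Appl. Algebra 139 (1999), 109--131.

\bibitem[Hu]{Hu} J. Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$}, Amer. Math. Soc., 2008.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc., 1996.

\bibitem[Jo]{Jo} A. Joseph, Goldie rank in the enveloping algebra of a semisimple Lie algebra I, II, J. Algebra 65 (1980), 269--306.

\bibitem[KO]{KO} A. Kuniba, M. Okado, Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations of $U_q(A^{(2)}_{2n})$, $U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$, Comm. Math. Phys. 334 (2015), 1219--1244.

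\bibitem[LL]{LL} G. Liu, Y. Li, Whittaker categories and the minimal nilpotent finite $W$-algebra for $\mathfrak{sl}_{n+1}$, arXiv:2304.08791.

\bibitem[L]{L} X. Liu, On multiplicity-free weight modules over quantum affine algebras, Pacific J. Math. 330 (2024), no. 2.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Me]{Me} E. M. Mendon\c ca, $\mathcal U(\h)$-finite modules and weight modules I: weighting functors, almost-coherent families and category $\mathfrak A^{\rm irr}$, arXiv:2411.18390.

\bibitem[N1]{N1} J. Nilsson, Simple $\mathfrak{sl}_{n+1}$-module structures on $\mathcal U(\h)$, J. Algebra 424 (2015), 294--329.

\bibitem[N2]{N2} J. Nilsson, $\mathcal U(\h)$-free modules and coherent families, J. Pure Appl. Algebra 220 (2016), 1475--1488.

\bibitem[P]{P} D. H. Pedersen, Irreducible quantum group modules with finite dimensional weight spaces I, II, arXiv:1504.07042, arXiv:1506.08011.

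\bibitem[Se]{Se} A. Sevostyanov, Regular nilpotent elements and quantum groups, Comm. Math. Phys. 204 (1999), 1--16.

\bibitem[Sw]{Sw} R. Swan, Projective modules over Laurent polynomial rings, Trans. Amer. Math. Soc. 237 (1978), 111--120.

\bibitem[VY]{VY} C. Voigt, R. Yuncken, \emph{Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.

\end{thebibliography}

\end{document}
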